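\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\sa{\mathsf{a}}
\def\sbb{\mathsf{b}}
\def\sA{\mathsf{A}}
\def\sB{\mathsf{B}}
\def\CFK{\mathcal{CFK}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ord}{Ord}

\begin{document}
\title{Cobordism distance, bridge index, and the twisting of braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the Upsilon-invariant to bound the cobordism distance between an arbitrary knot of small bridge index and the closure of a twisted braid. This removes the positivity assumptions from an inequality of Feller and Krcatovich. In particular, if an $n$-braid with $n\geq3$ closes to a knot and its fractional Dehn twist coefficient $\omega$ satisfies $|\omega|>n-2$, then no knot concordant to its closure has bridge index less than $n$. The threshold $n-2$ is optimal. We also prove the inequality $|\omega|\leq 2g_4+n-2$, which answers a question of Hubbard et al.
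\end{abstract}
\maketitle

\section{Introduction}
We study smooth oriented knots in $S^3$. Each knot is the closure $\widehat\beta$ of an element $\beta$ of some braid group $B_n$, and the least such $n$ is its \emph{braid index}. The braid index is at least the \emph{bridge index} $\br(K)$, the least number of local maxima of the height function on a representative of $K$. Both numbers are hard to bound from below, and harder to bound on a whole concordance class. One expects, however, that a braid which twists a lot cannot be simplified. Our main result determines how much twisting is needed, in the form of a lower bound for the genus of cobordisms.

We first fix notation. The \emph{cobordism distance} $d(K,L)$ is the least genus of a smooth connected oriented cobordism in $S^3\times[0,1]$ between the knots $K$ and $L$. The slice genus $g_4(K)$ is the distance from $K$ to the unknot. The Ozsv\'ath--Szab\'o invariant $\tau$ satisfies
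\begin{equation}\label{eq:tri}
|\tau(K)-\tau(L)|\leq d(K,L).
\end{equation}
We write $\sigma_1,\dots,\sigma_{n-1}$ for the generators of $B_n$, $\ell$ for the writhe, and $\Delta^2=(\sigma_1\cdots\sigma_{n-1})^n$ for the full twist. A braid is \emph{quasi-positive} if it is a product of conjugates of the $\sigma_i$. If such a braid $\alpha$ closes to a knot, then $\tau(\widehat\alpha)=g_4(\widehat\alpha)=\frac{\ell(\alpha)-n+1}{2}$ \cite{Rud,Pla}.

Feller and Krcatovich \cite[Theorem 1.1]{FK} improved \eqref{eq:tri} to
\begin{equation}\label{eq:FK}
k(n-m)+g_4(K)-g_4(L)\leq d(K,L)
\end{equation}
under the following assumptions. The knot $K$ is quasi-positive of braid index $m$. The knot $L$ is the closure of $\Delta^{2k}\sigma_1\cdots\sigma_{n-1}\alpha$ with $\alpha\in B_n$ quasi-positive, or of $\Delta^{2k}\alpha$ with $\alpha\in B_n$ positive.

For an arbitrary braid, the role of $k$ is played by the \emph{fractional Dehn twist coefficient} $\omega(\beta)\in\mathbb{Q}$. It records how far the boundary of the punctured disk turns when $\beta$ is isotoped to its Nielsen--Thurston representative \cite{Mal,HKM07}. It is invariant under conjugation, changes sign under mirroring and inversion, and satisfies $\omega(\Delta^2\beta)=\omega(\beta)+1$.

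\begin{theorem}\label{thm:main}
Let $n\geq3$, and let the knot $L$ be the closure of an $n$-braid $\beta$ with $\omega(\beta)\geq0$. For every knot $K$ of bridge index less than $n$,
\[\lceil\omega(\beta)\rceil-(n-2)+\tau(K)-\tau(L)\leq d(K,L).\]
\end{theorem}

Adding this to \eqref{eq:tri}, and mirroring both knots if $\omega(\beta)<0$, gives the following.

\begin{corollary}\label{cor:main}
Let $n\geq 3$, and let the knot $L$ be the closure of an $n$-braid $\beta$. Then $|\omega(\beta)|\leq 2d(K,L)+n-2$ for every knot $K$ of bridge index less than $n$. In particular:
\begin{enumerate}
\item[(a)] If $|\omega(\beta)|>n-2$, then every knot concordant to $L$ has bridge index at least $n$. Thus the bridge index and the braid index of $L$ both equal $n$.
\item[(b)] $|\omega(\beta)|\leq 2g_4(L)+n-2$.\qed
\end{enumerate}
\end{corollary}

The constant $n-2$ is optimal in all of these statements, for every $n\geq3$. Malyutin and Netsvetaev \cite{MN} found $n$-braids with $\omega=n-2$ whose closures are also closures of $(n-1)$-braids; see also \cite{FH}. Hubbard, Kawamuro, Kose, Martin, Plamenevskaya, Raoux, Truong, and Turner \cite{HKK} found $n$-braids with $\omega=n-2$ whose closures are slice knots.

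The closest predecessor of (a) is the theorem of Feller and Hubbard \cite{FH} that $\widehat\beta$ has braid index $n$ if $|\omega(\beta)|>n-1$. They left open whether $n-2$ suffices. Part (a) shows that it does for knots, and that the conclusion holds for the bridge index and throughout the concordance class. Their theorem also covers links, which we do not treat. Part (b) answers \cite[Question 1.6]{HKK}. It was known for quasi-positive braids \cite[Theorem 1.5]{HKK}, and Feller \cite{Fel} proved it in general with $n-1$ in place of $n-2$.

If $L$ is quasi-positive, a single full twist suffices, and the bound improves as the bridge index of $K$ decreases.

\begin{theorem}\label{thm:qp}
Let the knot $L$ be the closure of an $n$-braid $\Delta^{2k}\alpha$, where $k\geq0$ and $\alpha$ is quasi-positive. For every $m\geq2$ and every knot $K$ of bridge index at most $m$,
\[k\sum_{i\geq1}\max\{n-im,0\}+\tau(K)-g_4(L)\leq d(K,L).\]
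\end{theorem}

This contains \eqref{eq:FK}, which is immediate for $m=1$. The coefficient of $k$ exceeds $n-m$ as soon as $n>2m$, and for fixed $m$ it grows quadratically in $n$. Juh\'asz, Miller, and Zemke \cite{JMZ} used the torsion order of knot Floer homology to show that torus knots minimize the bridge index in their concordance classes. Krishna and Morton \cite{KM} extended this to twist positive L-space knots. Himeno \cite{Him} related the torsion order to the invariant $\Upsilon$ of Ozsv\'ath, Stipsicz, and Szab\'o \cite{OSS}, and deduced that the knots $L$ in \eqref{eq:FK} have bridge index $n$. His argument applies equally to every knot concordant to such an $L$. Theorem~\ref{thm:qp} follows quickly from a mild extension of Himeno's result and an inequality of Zemke; see Section~\ref{sec:bridge}.

These tools and the estimates of \cite{FH} would also give Corollary~\ref{cor:main}(a) for $|\omega|>n-1$. The remaining range needs a new argument, which has three ingredients. First, the Nielsen--Thurston classification reduces the problem to braids with a pseudo-Anosov outer part and $0\leq\omega<1$ (Section~\ref{sec:twisted}). Second, we let the basepoints of a Heegaard diagram carry arbitrary masses, and show that $\Upsilon$ is bounded from below by a diagram with only two curves (Section~\ref{sec:weights}). Third, we choose these curves almost straight in the flat metric of the pseudo-Anosov map. We then write the masses that compute $\Upsilon$ as a convex combination of the curvature of this metric and a measure of mass at most one (Section~\ref{sec:pA}).

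\section{$\Upsilon$ for knots of small bridge index and proof of Theorem~\ref{thm:qp}}\label{sec:bridge}

Let $\F=\Z/2$. By a \emph{filtered complex} we mean a finite-dimensional $\F$-vector space $C$ with a differential, non-zero homology, a basis of \emph{generators}, and a real function $\gr$ on the generators such that $\gr(y)\geq\gr(x)-1$ whenever $y$ occurs in $\partial x$. For a chain $z$, let $\gr(z)$ be the minimum of $\gr$ over the generators occurring in $z$. We set
\[c(C)=\max\{c\in\R\mid\text{every homology class contains a cycle $z$ with }\gr(z)\geq c\}.\]
This number is preserved by a pair of inverse homotopy equivalences neither of which decreases $\gr$. Lowering $\gr$ on generators cannot increase it.

The knot Floer complex $\CFK(K)$ is a finitely generated free complex over $\F[U,V]$ with a bigrading $(\gr_w,\gr_z)$. The degrees of $U$, $V$, and $\partial$ are $(-2,0)$, $(0,-2)$, and $(-1,-1)$. For $t\in[0,1]$ put $\gr_t=(1-\frac t2)\gr_w+\frac t2\gr_z$. If $U^iV^jy$ occurs in $\partial x$, then
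\begin{equation}\label{eq:arrow}
\gr_t(y)=\gr_t(x)-1+i(2-t)+jt.
\end{equation}
So a homogeneous basis and the substitution $U=V=1$ give a filtered complex. Its homology is one-dimensional, and its invariant $c$ is $\Upsilon_K(t)$; this restates the definition in \cite{OSS,Liv17}. Recall from \cite{OSS} that $\Upsilon_K$ is continuous, that $\Upsilon_K(t)=-t\tau(K)$ for small $t$, and that $\Upsilon(t)$ is a concordance homomorphism with $|\Upsilon_K(t)|\leq tg_4(K)$.

For an integer $m\geq2$ we set
\[\tau_m(K)=-\tfrac m2\Upsilon_K(\tfrac2m),\qquad\text{so that}\qquad|\tau_m(K)-\tau_m(L)|\leq d(K,L).\]
The number $\tau_m(K)$ is an integer. Indeed, the homology is supported in even $\gr_w$, so $\Upsilon_K(t)=\gr_w(x)-tA(x)$ for a generator $x$ with even $\gr_w(x)$ and Alexander grading $A(x)\in\Z$.

The following lemma answers \cite[Question 5.1]{FK}. It extends \cite[Proposition 1.3]{Him}, which treats knots for which $\Upsilon_K(t)$ leaves the line $-t\tau(K)$ at some $t=\frac2n$ and then stays above it.

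\begin{lemma}\label{lem:linear}
If $\br(K)\leq m$ and $m\geq2$, then $\Upsilon_K(t)=-t\tau(K)$ for $0\leq t\leq\frac2m$. In particular, $\tau_m(K)=\tau(K)$.
\end{lemma}
\begin{proof}
The homology of $\CFK(K)/(U)$ is the sum of $\F[V]$ and a torsion module. By \cite[Corollary 1.9]{JMZ}, $V^{\br(K)-1}$ annihilates the torsion. Hence $\CFK(K)$ has a homogeneous basis $x_0,\dots,x_r,y_1,\dots,y_r$ such that, modulo $U$,
\[\partial x_i=0\quad\text{and}\quad\partial y_i=V^{l_i}x_i,\qquad 0\leq l_i\leq m-1.\]
Fix $0<t<\frac2m$, so that $(m-1)t<2-t$. Set $U=V=1$, and let $\pi$ be the projection to the span of $x_1,\dots,x_r$.

If $x_j$ occurs in $\pi\partial y_i+x_i$, then its original coefficient is divisible by $U$. By \eqref{eq:arrow},
\[\gr_t(y_j)=\gr_t(x_j)+1-l_jt\geq\gr_t(y_i)+(2-t)-(m-1)t>\gr_t(y_i).\]
In the same way, $\gr_t(y_j)>\gr_t(x_0)$ if $x_j$ occurs in $\pi\partial x_0$. So $\pi\partial$ is unitriangular on the span of the $y_j$, and there is a chain $z=x_0+\sum_{j\in J}y_j$ with $\pi\partial z=0$ and $\gr_t(z)=\gr_t(x_0)$.

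The image of $\partial$ has dimension $r$, and $\pi$ maps it onto a space of dimension $r$. Thus $\pi$ is injective on boundaries. It follows that $\partial z=0$ and, since $\pi z=0$, that $z$ is not a boundary. Therefore $\Upsilon_K(t)\geq\gr_t(x_0)$. The dual complex, which belongs to the mirror image of $K$, gives the opposite inequality. So $\Upsilon_K$ is affine on $(0,\frac2m)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:twist}
If the $n$-braid $\alpha$ closes to a knot and $m\geq 2$, then
\[\tau_m(\widehat{\Delta^2\alpha})\leq\tau_m(\widehat\alpha)+\binom n2-\sum_{i\geq1}\max\{n-im,0\}.\]
\end{lemma}
\begin{proof}
Attach a $(-1)$-framed $2$-handle to $S^3\times[0,1]$ along the braid axis. This gives a cobordism from $S^3$ to $S^3$ with $b_1=0$ and intersection form $(-1)$. It contains an annulus from $\widehat\alpha$ to $\widehat{\Delta^2\alpha}$ that represents $n$ times a generator. For such an annulus, Zemke's inequality \cite[Theorem 1.1]{Zem19} reads
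\[\Upsilon_{\widehat{\Delta^2\alpha}}(t)\geq\Upsilon_{\widehat\alpha}(t)+\Upsilon_{T_{n,n+1}}(t).\]
By \cite[Proposition 6.3]{OSS}, in the form of \cite[Proposition 2.1]{FK}, the last term equals $-t\binom n2+\sum_{i\geq1}\max\{nt-2i,0\}$. Now put $t=\frac2m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qp}]
We have $\tau_m(\widehat\alpha)\leq g_4(\widehat\alpha)=g_4(L)-k\binom n2$. Applying Lemma~\ref{lem:twist} $k$ times gives $\tau_m(L)\leq g_4(L)-k\sum_{i\geq1}\max\{n-im,0\}$. By Lemma~\ref{lem:linear}, $d(K,L)\geq\tau_m(K)-\tau_m(L)=\tau(K)-\tau_m(L)$.
\end{proof}

\section{$\Upsilon$ for twisted braids and proof of Theorem~\ref{thm:main}}\label{sec:twisted}

From now on $n\geq3$, and $\beta$ is an $n$-braid that closes to a knot. We use Livingston's inequalities \cite[Corollary 11]{Liv04}, which hold for any number of strands:
\begin{equation}\label{eq:benn}
\frac{\ell(\beta)-n+1}2\leq\tau(\widehat\beta)\leq\frac{\ell(\beta)+n-1}2.
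\end{equation}
Define the integer
\[G(\beta)=\frac{\ell(\beta)+n-1}{2}-\tau_{n-1}(\widehat\beta).\]
The relation between $\omega$ and the homogenization of $\Upsilon$ found in \cite{FH} implies $G(\beta)\geq\omega(\beta)$. We prove the following refinement.

\begin{theorem}\label{thm:G}
If $\omega(\beta)\geq0$, then $G(\beta)\geq\lceil\omega(\beta)\rceil+1$.
\end{theorem}

We first explain how this implies the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:benn} and Theorem~\ref{thm:G},
\begin{equation}\label{eq:gap}
\tau(L)-\tau_{n-1}(L)\geq G(\beta)-(n-1)\geq\lceil\omega(\beta)\rceil-(n-2).
\end{equation}
By Lemma~\ref{lem:linear}, $d(K,L)\geq\tau_{n-1}(K)-\tau_{n-1}(L)=\tau(K)-\tau_{n-1}(L)$.
\end{proof}

The homomorphism $\tau-\tau_{n-1}$ vanishes on all knots of bridge index less than $n$. So \eqref{eq:gap} also shows that the knots in Corollary~\ref{cor:main}(a) have infinite order modulo the subgroup of the concordance group that those knots generate.

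To prove Theorem~\ref{thm:G}, we view $\beta$ as a mapping class of a disk $D$ with a set $P$ of $n$ punctures and apply the Nielsen--Thurston classification \cite{FM}. The outermost curves of the canonical reduction system bound disjoint disks, which we call \emph{tubes}. If there are no such curves, we take the tubes to be small disks around the punctures. Since $\beta$ permutes $P$ transitively, the tubes cover $P$ and are permuted transitively. So there are $s\geq2$ tubes with $r\geq1$ punctures each, and $n=rs$. Collapsing the tubes to points gives an $s$-braid, the \emph{outer braid}. It is periodic or pseudo-Anosov, and it has the same fractional Dehn twist coefficient as $\beta$.

\begin{prop}\label{prop:pA}
Suppose that the outer braid is pseudo-Anosov and that $0\leq\omega(\beta)<1$. Then $G(\beta)\geq1$. If $\omega(\beta)>0$, then $G(\beta)\geq2$.
\end{prop}

The next two sections are devoted to this proposition. We apply it first.

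\begin{proof}[Proof of Theorem~\ref{thm:G}]
Lemma~\ref{lem:twist} with $m=n-1$ gives $G(\Delta^2\beta)\geq G(\beta)+1$. So we may assume that $0\leq\omega(\beta)<1$. By Proposition~\ref{prop:pA}, it remains to show that $G(\beta)\geq2$ when the outer braid is periodic.

A periodic $s$-braid that closes to a knot is conjugate to $\delta^p$, where $\delta=\sigma_1\cdots\sigma_{s-1}$ and $p$ is coprime to $s$. Here $\omega(\beta)=\frac ps$, so $p\geq1$. After conjugation, $\beta$ arises from $\delta^p$ by replacing each strand with $r$ parallel strands and inserting into one of these bundles an $r$-braid $\gamma$ that closes to a knot.

Let $\beta'$ arise in the same way from $\delta$ and $\gamma$. It closes to a knot, and it is obtained from $\beta$ by deleting $\ell(\beta)-\ell(\beta')$ positive crossings. Each deletion is a saddle move, so $d(\widehat\beta,\widehat{\beta'})\leq\frac{\ell(\beta)-\ell(\beta')}{2}$. Hence $G(\beta)\geq G(\beta')$.

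The knot $\widehat{\beta'}$ is also the closure of the $r$-braid obtained from $\gamma$ by adding $s-1$ positive full twists. That braid has writhe $\ell(\beta')-r(s-1)$. Since $r<n$, Lemma~\ref{lem:linear} and \eqref{eq:benn} give
\[\tau_{n-1}(\widehat{\beta'})=\tau(\widehat{\beta'})\leq\frac{\ell(\beta')-r(s-1)+r-1}{2}.\]
Thus $G(\beta')\geq r(s-1)$, which is at least $2$ because $rs\geq3$ and $s\geq 2$.
\end{proof}

\section{Weighted Heegaard diagrams}\label{sec:weights}

We use the diagrams of Baldwin, Vela-Vick, and V\'ertesi \cite{BVV}, which adapt a construction of Honda, Kazez, and Mati\'c \cite{HKM09}. We allow fewer curves and more general basepoints. Real weights on basepoints appear in \cite{OSS} and, for graphs, in \cite{Ali,BD}. Our condition on the weights is the analogue of the equal-area condition in \cite{CHMSS}.

\subsection{Diagrams and weights}
Let $S=D\cup D'$ be the double of $D$, oriented like $D$. Let $\sa=(\sa_1,\dots,\sa_k)$ be disjoint properly embedded arcs in $D$, and let $\sA_i\subset S$ be the double of $\sa_i$. Let $\sa_i^+$ be a push-off of $\sa_i$ that crosses it once, with both endpoints moved slightly in the positive direction of $\partial D$.

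Let $\sbb=(\sbb_1,\dots,\sbb_k)$ be disjoint arcs in $D$, transverse to $\sa$, such that $\sbb_i$ has the same endpoints as $\sa_i^+$. Let $\sB_i$ be the union of $\sbb_i$ and the copy of $\sa_i^+$ in $D'$. We call $(\sa,\sbb)$ a \emph{diagram}.

In $D'$, the curves $\sA_i$ and $\sB_i$ meet in one point $\theta_i$ and cut off two thin triangles with vertex $\theta_i$. The rest of $D'$ consists of $k+1$ large regions, and we choose a point $w_j$ in each. Every component of $S\setminus\sA$ and of $S\setminus\sB$ contains exactly one $w_j$. So $(S,\sA,\sB,\mathbf w)$ is a multi-pointed Heegaard diagram of $S^3$, with a distinguished generator $\theta=(\theta_1,\dots,\theta_k)$. With our orientations, a thin triangle that closes up to a bigon in $D$ is a bigon going \emph{to} $\theta_i$.

Let $R_j$ and $R_j'$ be the components of $S\setminus\sA$ and $S\setminus\sB$ containing $w_j$. Every periodic domain has the form
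\begin{equation}\label{eq:periodic}
\Pi=\sum_j(u_jR_j+u_j'R_j'),\qquad\text{and}\qquad\ind(\Pi)=2\sum_j(u_j+u_j'),
\end{equation}
where $\ind$ is the Maslov index. If $\ind(\Pi)=0$ and $\Pi$ is non-negative at all $w_j$, then $u_j'=-u_j$ for all $j$. The two thin triangles at each $\theta_i$ then have opposite multiplicities. If moreover $\Pi\geq0$, all the $u_j$ must agree, and $\Pi=0$. Hence every diagram is admissible. Let $C(\sa,\sbb)$ be its Heegaard Floer complex $CF^-$ \cite{OS08} with all variables set equal to $1$. Its differential counts all holomorphic disks of index one.

A \emph{weight} is a finitely supported signed measure $\mu$ on $S\setminus(\sA\cup\sB)$ with $\mu(R_j)=\mu(R_j')=1$ for all $j$. For a generator $x$, choose a domain $\phi$ from $x$ to $\theta$ and set
\[\gr_\mu(x)=\ind(\phi)-2\mu(\phi),\]
where $\mu(\phi)$ is the integral of the multiplicities of $\phi$. By \eqref{eq:periodic}, this does not depend on $\phi$. It depends affinely on $\mu$, and $\gr_\mu(\theta)=0$.

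If $\mu\geq0$, then $\gr_\mu$ makes $C(\sa,\sbb)$ a filtered complex, since holomorphic disks have non-negative multiplicities. Its invariant $c$ does not depend on the almost complex structure. It is also unchanged by isotopies of $\sbb$ in $D$, relative to the endpoints, that avoid the support of $\mu$. Indeed, the continuation maps of \cite{OS04,OS08} count disks of index zero with non-negative multiplicities on the support of $\mu$. Since $\theta$ persists throughout, these maps do not decrease $\gr_\mu$.

Suppose that $\nu$ is a finitely supported signed measure on $D\setminus(\sa\cup\sbb)$ with $\nu(R_j)=\nu(R_j')$ for all $j$. We extend it to a weight by placing the mass $1-\nu(R_j)$ at $w_j$, and write $\gr_\nu$ for the resulting function. The weight is non-negative if $\nu\geq0$ and every component of $D\setminus\sa$ has mass at most $1$. In that case we write $c(\sa,\sbb,\nu)$ for the invariant $c$. For $k=0$ we set $c(\sa,\sbb,\nu)=0$.

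We need the following formula of Zemke \cite[Proposition 5.3]{Zem17}, which builds on \cite{MO}. A \emph{quasi-stabilization} of a link diagram adds an $\sA$-curve that separates the two basepoints $w',z'$ of its region. It also adds a small $\sB$-circle that meets only the new $\sA$-curve, in two points, and encloses new basepoints $w,z$, one on each side of that curve. For a suitable almost complex structure, the new differential is
\begin{equation}\label{eq:quasi}
\begin{pmatrix}\partial&U_w+U_{w'}\\V_z+V_{z'}&\partial\end{pmatrix}.
\end{equation}
After identifying all $U$-variables and all $V$-variables, the new complex is therefore a direct sum of two copies of the old one.

\subsection{Recovering $\Upsilon$}
\begin{lemma}\label{lem:full}
Suppose that each component of $D\setminus\sa$ contains exactly one point of $P$, and let $\sbb=\beta^{-1}(\sa^+)$. For $t\in[0,1]$, let $\nu$ give mass $\frac t2$ to each point of $P$. Then
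\[c(\sa,\sbb,\nu)=\Upsilon_{\widehat\beta}(t)+t\,\frac{\ell(\beta)+n-1}{2}.\]
\end{lemma}
\begin{proof}
Take $P$ as the set of $z$-basepoints. We obtain the diagram that \cite{BVV} associates with the transverse closure of $\beta^{-1}$, with the names $w$ and $z$ chosen so that the $w$-basepoints are the blocked ones. It represents the mirror image of that closure, which is $\widehat\beta$ up to orientation. The weight has mass $1-\frac t2$ at each $w_j$, so $\gr_\nu=\gr_t-\gr_t(\theta)$.

By invariance of link Floer homology and \eqref{eq:quasi}, the complex over $\F[U,V]$ is homotopy equivalent to a sum of $2^{n-1}$ copies of $\CFK(\widehat\beta)$. Their bigradings are shifted by $(i,-i)$ with $0\leq i\leq n-1$, and one copy is unshifted. In this normalization $\gr_z$ is the Maslov grading of \cite{BVV}, and $\frac12(\gr_z-\gr_w)$ is their Alexander grading.

By \cite{BVV}, $\theta$ represents the transverse invariant, which has Maslov grading $sl+1$ and Alexander grading $\frac{sl+1}2$. Here $sl=-\ell(\beta)-n$. Thus $\gr_w(\theta)=0$ and $\gr_t(\theta)=-\frac t2(\ell(\beta)+n-1)$. The shifts raise $\gr_t$ by $i(1-t)\geq0$, so the unshifted copy determines $c$.
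\end{proof}

As a check on the conventions, take $\sigma_1\in B_2$. There are four generators $\theta,y_1,y_2,x$, with $\gr_\nu$ equal to $0,1,1,t$, and $\partial y_i=\theta+x$. So $c=t$, as the formula predicts.

\subsection{Removing an arc}
\begin{lemma}\label{lem:remove}
Let $(\sa^-,\sbb^-)$ be obtained from $(\sa,\sbb)$ by deleting $\sa_k$ and $\sbb_k$. Suppose that $\nu\geq0$ and that every component of $D\setminus\sa^-$ has mass at most $1$. Suppose also that $\sa_k$ cuts off a disk $E\subset D$ that contains no other arc of $\sa$ and has mass $e\leq\frac12$. Then
\[c(\sa,\sbb,\nu)\geq c(\sa^-,\sbb^-,\nu).\]
\end{lemma}
\begin{proof}
Let $w_E$ be the basepoint belonging to $E$, and let $w_F$ be the basepoint of the large region on the other side of $\sA_k$. By assumption, $w_F$ has mass at least $e$. Call the sides of $\sA_k$ and $\sB_k$ that contain $w_E$ their \emph{insides}. Let $T$ be the thin triangle at $\theta_k$ that lies inside $\sB_k$ and outside $\sA_k$.

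The part of $D$ inside $\sB_k$ is a disk of mass $e$ that contains no other arc of $\sbb$. Isotope $\sbb_k$ across this disk, fixing its endpoints, until it runs close to $\partial D$ and meets $\sa$ in a single point $\theta_k'\in\sa_k$. We let it pass over the atoms of $\nu$ one at a time. Whenever it passes over an atom of mass $\epsilon$, we transfer the mass $\epsilon$ from $w_F$ to a point of $T$. In this way we have a non-negative weight $\mu$ at each stage. Between two passages $c$ does not change.

We claim that a passage does not increase $c$. Instead of moving the curve, we may keep the diagram fixed and move two masses $\epsilon$ across $\sB_k$. One moves outwards at a point $v\in\sbb_k$, and the other moves inwards at a point $v'$ on the side of $T$. The differential is then unchanged.

Let $\phi$ be a domain from $x$ to $\theta$. Along $\sB_k$, let $J$ be the multiplicity of $\phi$ just inside minus the multiplicity just outside. Then $\mu(\phi)$ increases by $\epsilon(J(v')-J(v))$. Let $x_k$ be the coordinate of $x$ on $\sB_k$. If $x_k=\theta_k$, then $J$ is constant. Otherwise $x_k\in D$, and $J$ is constant on each of the two arcs of $\sB_k$ between $\theta_k$ and $x_k$. Since $T$ points to $\theta_k$, the value of $J$ is larger by one on the arc that runs along $T$. That arc contains $v'$. Hence $J(v')\geq J(v)$, and $\gr_\mu(x)$ does not increase. This proves the claim.

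At the end, $\sB_k$ is a small circle that meets only $\sA_k$, in $\theta_k$ and $\theta_k'$. Its inside has mass $1$. The triangle $T$ has closed up to a bigon of mass $e$ from $\theta_k'$ to $\theta_k$. If $k=1$, the two generators have $\gr_\mu$ equal to $0$ and $1-2e\geq0$, and we are done.

If $k\geq2$, the final diagram is a quasi-stabilization of $(\sa^-,\sbb^-)$. To see this formally, put an auxiliary $z$-basepoint in each of the two thin triangles at $\theta_k$, and one next to each $w_j$ other than $w_E$ and $w_F$. By \eqref{eq:quasi}, the final complex is
\[\bigl(C(\sa^-,\sbb^-)\times\theta_k\bigr)\oplus\bigl(C(\sa^-,\sbb^-)\times\theta_k'\bigr).\]
Outside the small circle, $\mu$ is the weight that extends $\nu$ on $(\sa^-,\sbb^-)$. Take a domain of the smaller diagram with multiplicity $j$ at the small circle, and view it in the larger diagram with the constant coordinate $\theta_k$. Its mass increases by $j$. Its index increases by $2j$, by the index formula of \cite{Lip}. Thus
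\[\gr_\mu(x\times\theta_k)=\gr_\nu(x)\quad\text{and}\quad\gr_\mu(x\times\theta_k')=\gr_\nu(x)+1-2e\geq\gr_\nu(x).\]
So the final complex has invariant $c(\sa^-,\sbb^-,\nu)$.
\end{proof}

\section{Pseudo-Anosov braids and proof of Proposition~\ref{prop:pA}}\label{sec:pA}

Let $\beta$ be as in Proposition~\ref{prop:pA}. Note that $s\geq3$, since no $2$-braid is pseudo-Anosov. Collapse each tube to a point, still called a tube, and collapse $\partial D$ to a point $\infty$. On the resulting sphere $X$, the braid $\beta^{-1}$ is represented by a pseudo-Anosov homeomorphism $f$.

The sphere $X$ carries a flat metric with cone points, in which $f$ is affine and preserves the horizontal and vertical foliations. Let $\Sigma$ be the finite set consisting of $\infty$, the tubes, and the cone points. The angle at $x\in\Sigma$ is $k_x\pi$ for an integer $k_x\geq1$, and $k_x\geq3$ unless $x$ is $\infty$ or a tube. The Gauss--Bonnet formula reads
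\begin{equation}\label{eq:GB}
\sum_{x\in\Sigma}\Bigl(1-\frac{k_x}2\Bigr)=2.
\end{equation}

Put $q=k_\infty$. We measure angles counterclockwise and in units of $\pi$. So slopes lie in $\R/\Z$ and the directions at $\infty$ form the circle $\R/q\Z$, with the integers horizontal. Let $F_0\colon\R\to\R$ be the lift of the action of $f$ on slopes that fixes $\frac12\Z$.

The braid $\beta^{-1}$ determines a lift $F\colon\R\to\R$ of the action of $f$ on the directions at $\infty$. By the definition of $\omega$,
\[F=F_0+p,\qquad\text{where } p=q\,\omega(\beta)\in\{0,\dots,q-1\}.\]
The sign is positive because the inverse of a positively twisted braid moves arcs to the left, that is, counterclockwise about $\infty$. In particular, $\omega(\beta)>0$ implies $p\geq1$ and $q\geq2$.

On one of the intervals $(0,\frac12)$ and $(\frac12,1)$ we have $F_0(\psi)>\psi$. Inside it we choose an open interval $I$ so short that $F_0(I)$ lies entirely above $I$.

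\subsection{An almost straight arc}
\begin{lemma}\label{lem:arc}
There is a smooth simple arc $\sa$ from $\infty$ to $\infty$ that otherwise avoids $\Sigma$, is straight near its ends, and has slope in $I$ everywhere. If $q\geq2$, it can be chosen so that the directions of its two ends lie in different components of $(I+\Z)/q\Z$. Each side of $\sa$ contains a tube.
\end{lemma}
\begin{proof}
Choose a slope in $I$ that is not the slope of a segment joining points of $\Sigma$. In the foliation with this slope, every half-leaf that does not end in $\Sigma$ is dense \cite{MT}.

Build a small neighborhood $N$ of $\infty$ from $q$ rectangles $N_j=[0,l]\times[-\eta,\eta]$, indexed by $j\in\Z/q\Z$. In each of them $\infty=(0,0)$, and $[0,l]\times\{0\}$ lies on the $j$th leaf issuing from $\infty$. The segment $\{0\}\times[0,\eta]$ of $N_j$ is identified with the segment $\{0\}\times[-\eta,0]$ of $N_{j+1}$. Call $\{l\}\times[-\eta,\eta]$ the \emph{gate} of $N_j$. A leaf can enter the interior of $N$ only through a gate.

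Take $\eta$ so small that every segment in $N_j$ from $\infty$ to the gate has slope in $I$. By avoiding countably many values of $\eta$, we may assume that the leaf through the corner $(0,\eta)$ of $N_1$ misses $\Sigma$. This leaf runs along $\partial N$ from a point $u_1$ of the gate of $N_1$ to a point $u_2$ of the gate of $N_2$. Follow it beyond $u_i$ until it first enters the interior of $N$, at a point $v_i$ of some gate.

The three leaf segments $[u_1,v_1]$, $[u_2,v_2]$, and $[v_1,v_2]$ are embedded and miss the interior of $N$. If $q\geq2$, then $u_1$ and $u_2$ lie in different gates, so at least one of the three segments has its ends in different gates. Choose such a segment, or any of the three if $q=1$. Join its ends to $\infty$ by straight segments in $N$ and round the two corners. This gives $\sa$.

The total turning of $\sa$ is less than $\frac12$ in absolute value. By Gauss--Bonnet, the sum of $2-k_x$ over the points of $\Sigma\setminus\{\infty\}$ on either side of $\sa$ is therefore greater than $\frac12$. Only tubes contribute positively to this sum.
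\end{proof}

Let $\psi_1,\psi_2\in I+\Z$ be lifts of the directions of the ends of $\sa$. Choose $\rho>0$ so small that the disk of radius $2\rho$ about $\infty$ is embedded, contains no other point of $\Sigma$, and meets $\sa$ and $f(\sa)$ only in their straight ends. We identify $D$, with its tubes collapsed, with the complement of the open disk of radius $\rho$. The endpoints of $\sa^+$ lie at angles slightly smaller than $\psi_1$ and $\psi_2$.

Define an arc $\sbb$ as follows. Outside the disk of radius $2\rho$ it is $f(\sa)$. In the annulus between the radii $\rho$ and $2\rho$, its $i$th end is a logarithmic spiral that starts at the $i$th endpoint of $\sa^+$ and turns counterclockwise up to the angle $F(\psi_i)>\psi_i$. We round the corners. Then $\sbb$ represents $\beta^{-1}(\sa^+)$.

The pair $(\sa,\sbb)$ is a diagram with one curve $\sA$ and one curve $\sB$. The $i$th spiral first crosses $\sa$ at the angle $\psi_i$, in a point $y_i$. This closes up a thin triangle to a bigon $T_i$ from $y_i$ to $\theta$, which contains no point of $\Sigma$.

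\begin{lemma}\label{lem:bigon}
The generator $\theta$ occurs in $\partial y_1$.
\end{lemma}
\begin{proof}
The bigon $T_1$ contributes $\theta$. Any non-negative domain of index one from $y_1$ to $\theta$ has the form $T_1+\Pi$, where $\Pi$ is periodic of index zero and non-negative at the $w_j$. By \eqref{eq:periodic}, $\Pi$ is a multiple of $R_1-R_1'$. If $\Pi\neq0$, it is negative in one of the four regions adjacent to $y_2$, and none of these is $T_1$. So $\Pi=0$.
\end{proof}

\subsection{The curvature grading}
Let $\kappa$ be the signed measure on $D$ with mass $1-\frac{k_x}{2}$ at each $x\in\Sigma\setminus\{\infty\}$. It is invariant under $f$, so corresponding sides of $\sa$ and $\sbb$ have equal mass, and $\kappa$ extends to a weight.

\begin{lemma}\label{lem:flat}
Every generator $x\neq\theta$ has $\gr_\kappa(x)\geq1$. If $\omega(\beta)>0$, then every generator $x\notin\{\theta,y_1,y_2\}$ has $\gr_\kappa(x)\geq2$.
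\end{lemma}
\begin{proof}
Let $\xi$ be the horizontal line field on $D$. Its index at $x$ is $1-\frac{k_x}2$. Extend $\xi$ over a neighborhood of the thin triangles in $D'$ so that the tangent line of $\sA$ has total rotation zero relative to $\xi$. Then extend it over the rest of $D'$ with singularities only at the two points $w_j$. By the Poincar\'e--Hopf theorem, the indices on each side of $\sA$ add up to $1$. So the indices of $\xi$ form the weight that extends $\kappa$. The indices on each side of $\sB$ then also add up to $1$, so $\sB$ has total rotation zero as well.

Hence the angles from $\xi$ to the tangent lines of $\sA$ and $\sB$ lift to real functions $h_\sA$ and $h_\sB$. We normalize them so that $h_\sA$ takes values in $I$ along $\sa$ and $h_\sB$ is close to $h_\sA$ in $D'$. Put $\deg(x)=\lceil h_\sB(x)-h_\sA(x)\rceil$. This is the usual grading of intersection points defined by a line field; compare \cite{Sei}. Since $\xi$ trivializes the square of the tangent bundle away from its singularities, a domain $\phi$ from $x$ to $x'$ satisfies
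\[\ind(\phi)=\deg(x)-\deg(x')+2\kappa(\phi).\]
The signs can be checked on $T_1$, where $\deg(y_1)=1$ and $\deg(\theta)=0$, and on the domain $R_1$. We conclude that $\gr_\kappa=\deg$.

Let $n_i$ be the integer with $\psi_i-n_i\in I$. On the $i$th end of $\sa$ we have $h_\sA=\psi_i-n_i$. The $i$th spiral makes a constant angle $\eta_i\in(0,\frac12)$ with the radial direction. So at its point with angular coordinate $\psi$ we have
\[h_\sB=\psi-n_i+\eta_i.\]
Just after the spiral, $h_\sB=F(\psi_i)-n_i\in F_0(I)+p$. Since $f(\sa)$ has slope in $F_0(I)$, the function $h_\sB$ stays in $F_0(I)+p$ along $f(\sa)$. At a crossing outside the annulus we thus have $p<h_\sB-h_\sA<p+\frac12$, and the degree is $p+1$.

Now consider a crossing of the $i$th spiral with the $l$th end of $\sa$. Its angular coordinate satisfies $\psi\geq\psi_i$ and $\psi\equiv\psi_l \pmod q$. Write $\psi-n_i=\psi_l-n_l+j$. Then $j$ is an integer. It is non-negative because $\psi_i-n_i$ and $\psi_l-n_l$ both lie in $I$. At the crossing $h_\sB-h_\sA=j+\eta_i$, so the degree is $j+1\geq1$.

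If $j=0$, then $\psi$ and $\psi_i$ lie in the same component of $I+\Z$. When $q\geq2$, Lemma~\ref{lem:arc} then forces $l=i$ and $\psi=\psi_i$, so the crossing is $y_i$. Since $\omega(\beta)>0$ implies $p\geq1$ and $q\geq2$, both claims follow.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:pA}}
Put $t=\frac2{n-1}$, and let $\nu$ give mass $\frac t2$ to each point of $P$. After collapsing, each tube has mass $\frac{rt}{2}$. We compare $tG(\beta)$ with $c(\sa,\sbb,\nu)$ and then estimate the latter.

Restore the tubes. Both sides of $\sa$ contain a puncture. So we can add $n-2$ disjoint arcs to $\sa$, each cutting off a single puncture, such that every complementary region contains exactly one puncture. By Lemma~\ref{lem:full}, the resulting diagram has invariant
\[\Upsilon_{\widehat\beta}(t)+t\,\frac{\ell(\beta)+n-1}2=tG(\beta).\]
Each added arc cuts off the mass $\frac t2\leq\frac12$, and each side of $\sa$ has mass at most $(n-1)\frac t2=1$. So Lemma~\ref{lem:remove} lets us delete the added arcs one at a time, which gives
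\begin{equation}\label{eq:reduce}
tG(\beta)\geq c(\sa,\sbb,\nu).
\end{equation}

Put $\lambda=rt$. Since $n=rs\geq2r+1$, we have $t\leq\lambda\leq1$. The measure $\nu-\lambda\kappa$ has mass $\frac\lambda2(k_x-1)$ at a tube $x$, and mass $\frac\lambda2(k_x-2)$ at any other $x\in\Sigma\setminus\{\infty\}$. It is therefore non-negative. We have $\nu(D)=1+\frac t2$, and $\kappa(D)=1+\frac q2$ by \eqref{eq:GB}. Hence
\begin{equation}\label{eq:mass}
0\leq(\nu-\lambda\kappa)(D)=1-\lambda-\frac t2(rq-1)\leq1-\lambda.
\end{equation}
So we can write
\[\nu=\lambda\kappa+(1-\lambda)\nu',\]
where $\nu'$ is non-negative, invariant under $f$, and of total mass at most $1$. If $\lambda=1$, we take $\nu'=0$. The same relation holds between the extended weights, so
\begin{equation}\label{eq:convex}
\gr_\nu=\lambda\gr_\kappa+(1-\lambda)\gr_{\nu'}.
\end{equation}

One side of $\sa$ has $\nu'$-mass at most $\frac12$. Lemma~\ref{lem:remove} with $k=1$ therefore gives $c(\sa,\sbb,\nu')\geq0$. That is, every homology class of $C(\sa,\sbb)$ contains a cycle $z$ with $\gr_{\nu'}(z)\geq0$.

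The bigons $T_i$ carry no mass, so $\gr_\nu(y_i)=\gr_{\nu'}(y_i)=1$. In particular $\gr_{\nu'}(\partial y_1)\geq0$. By Lemma~\ref{lem:bigon}, after adding $\partial y_1$ if necessary, we may assume that $\theta$ does not occur in $z$. Now \eqref{eq:convex} and Lemma~\ref{lem:flat} give $\gr_\nu(z)\geq\lambda\geq t$. By \eqref{eq:reduce}, $G(\beta)\geq1$.

Finally, suppose that $\omega(\beta)>0$. Then $q\geq2$, so \eqref{eq:mass} gives $t\leq\lambda<1$. A generator $x$ occurring in $z$ is either some $y_i$, with $\gr_\nu(x)=1$, or satisfies $\gr_\nu(x)\geq2\lambda$ by \eqref{eq:convex} and Lemma~\ref{lem:flat}. Hence
\[tG(\beta)\geq c(\sa,\sbb,\nu)\geq\min\{1,2\lambda\}>t.\]
Since $G(\beta)$ is an integer, $G(\beta)\geq2$.\qed

\section{Questions}

We assumed throughout that the braids close to knots, whereas the theorem of Feller and Hubbard applies to links.

\begin{question}
Does Corollary~\ref{cor:main}(a) hold for links?
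\end{question}

Lemma~\ref{lem:remove} does not depend on the number of components. One would need link versions of the results of Section~\ref{sec:bridge}, and a treatment of tubes of different sizes.

For $L=T_{n,kn+1}$, the estimate for $\tau_m(L)$ in the proof of Theorem~\ref{thm:qp} is an equality, by \cite[Corollary 2.3]{FK}. We do not know whether cobordisms realize the resulting bound in general.

\begin{question}
For fixed $n>m\geq2$, is $\sum_{i\geq1}\max\{n-im,0\}$ the largest possible coefficient of $k$ in Theorem~\ref{thm:qp}?
\end{question}

\end{document}
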